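\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathop{\mathbb E}}
\newcommand{\OO}{\mathscr O}
\newcommand{\N}{\mathscr N}
\newcommand{\E}{\mathscr E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\DD}{\mathfrak D}
\newcommand{\PP}{\mathfrak P}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\n}{\operatorname{\mathtt n}}
\newcommand{\tr}{\operatorname{\mathtt{tr}}}
\newcommand{\Heis}{\HH\mathrm{eis}_{4n-1}}
\newcommand{\Haar}{\operatorname{Haar}}
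\newcommand{\card}{\operatorname{Card}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp error terms for counting and equidistribution\\
in quaternionic Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq2$ and every definite quaternion algebra over $\QQ$, we count
the rational points of the quaternionic Heisenberg group of dimension $4n-1$
whose denominator has norm at most $s$. The main term is an explicit multiple
of $s^{2n+1}$, and the error is $O(s^{2n}(\ln s)^{2/3})$ but not
$o(s^{2n}\ln\ln s)$. These points equidistribute with more than square-root
cancellation. After one Ces\`aro average, the best exponent in the
equidistribution error is exactly $n+\Theta/2$, where $\Theta$ is the supremum
of the real parts of the zeros of Riemann's zeta function.
\end{abstract}

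\section{Introduction}

This paper finds the best power saving in the Mertens counting formula for
quaternionic Heisenberg groups, and expresses the best rate in the associated
Neville equidistribution theorem in terms of the zeros of $\zeta$. The
statements are Theorems \ref{theo:count} and \ref{theo:equi}. Both problems
come from Parkkonen and Paulin \cite{PP}, who used the mixing of the geodesic
flow to treat dimension $7$ with an unspecified power saving. See \cite{PP17}
for the complex case. Our methods are arithmetic and Fourier analytic, and work
in every dimension.

We write $\n$ and $\tr$ for the reduced norm and trace of Hamilton's
quaternions $\HH$. Fix a definite quaternion algebra $A\subset\HH$ over $\QQ$
of reduced discriminant $D$, a maximal order $\OO$ of $A$, and integers
$n\geq2$ and $m=n-1$. For $w,w'\in\HH^m$, put
$\overline w\cdot w'=\sum\overline{w_i}\,w_i'$ and $\n(w)=\overline w\cdot w$.
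The quaternionic Heisenberg group is
$$
\Heis=\{(w_0,w)\in\HH\times\HH^m:\tr w_0=\n(w)\},\qquad
(w_0,w)(w_0',w')=(w_0+w_0'+\overline w\cdot w',\,w+w').
$$
Its points with coordinates in $\OO$ form a lattice $\N(\OO)$. Let
$$
\mathscr F(s)=\{(a,\alpha,c)\in\OO\times\OO^m\times\OO:\
{}_\OO\langle a,\alpha,c\rangle=\OO,\ \tr(\overline a\,c)=\n(\alpha),\
0<\n(c)\leq s\},
$$
where ${}_\OO\langle a,\alpha,c\rangle$ is the left ideal generated by the
coordinates. The group $\N(\OO)$ acts on this set by
$(w_0,w)(a,\alpha,c)=(a+\overline w\cdot\alpha+w_0c,\,\alpha+wc,\,c)$, and the
map $(a,\alpha,c)\mapsto(ac^{-1},\alpha c^{-1})\in\Heis$ is equivariant. Let
$\Psi(s)=\card\,\N(\OO)\bs\mathscr F(s)$.

\begin{theo}\label{theo:count}
As $s\to+\infty$, we have
$\Psi(s)=C\,s^{2n+1}+O\big(s^{2n}(\ln s)^{2/3}\big)$, where
$$
C=\frac{4\pi^2\,D^{2n}}{(2n+1)\,\zeta(2n)\,\zeta(2n+2)\,
\prod_{p|D}\big(p^n+(-1)^n\big)\big(p^{n+1}-(-1)^n\big)}\,.
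$$
The error term is not $o(s^{2n}\ln\ln s)$, and its quadratic mean over $[0,s]$
has exact order $s^{2n}$.
\end{theo}

For $n=2$, \cite[Theo.~1.1]{PP} gives a relative error $O(s^{-\kappa})$ for
some $\kappa>0$. By Theorem \ref{theo:count}, the admissible exponents are
exactly the $\kappa<1$, for every $n$. For $n=2$ our constant is
$$
C=\frac{68\,040\;D^4}{\pi^8\prod_{p|D}(p^2+1)(p^3-1)}\,.
$$
It differs from the constant printed in \cite{PP}; see Remark
\ref{rem:constant}. No result of \cite{PP} is used below.

Let $\Haar$ be the Haar measure of $\Heis$ for which $\N(\OO)$ has covolume
$1$. We view functions on $\Heis$ as functions of
$(w,u)=(w,\Im w_0)\in\HH^m\times\Im\HH$. For a Schwartz function $F$, let
$\|F\|_\ell=\sup_{|\gamma|\leq\ell}\sup\,(1+|w|+|u|)^\ell|\partial^\gamma F|$
and
$$
\E_F(s)=\sum_{(a,\alpha,c)\in\mathscr F(s)}F(ac^{-1},\alpha c^{-1})
-\Psi(s)\int F\,d\Haar .
$$
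Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of
$\zeta$.

\begin{theo}\label{theo:equi}
(1) For every $\eps>0$ there is $\ell$ such that, for every Schwartz function
$F$ and every $s\geq1$,
$$
\E_F(s)=O\big(\|F\|_\ell\;s^{\,n+\max\{\Theta/2,\,3/7\}+\eps}\big).
$$
(2) The infimum of the $\theta$ such that
$\frac1s\int_0^s\E_F(t)\,dt=O(s^\theta)$ for all $F\in C_c^\infty(\Heis)$ is
equal to $n+\Theta/2$.
\end{theo}

The trivial inequality $\Theta\leq1$ already gives
$\E_F(s)=O(\Psi(s)^{1/2+\eps})$. The recent preprint \cite{QRH} proves
$\Theta\leq7/8$ (see \cite{Liu} for a slight improvement). With this input,
which is used nowhere in our proofs,
$$
\E_F(s)=O\big(\|F\|_\ell\;s^{\,n+7/16+\eps}\big).
$$
For $\theta\geq6/7$, the bound $\E_F(s)=O(s^{n+\theta/2+\eps})$ holds for all
$F$ and $\eps$ if and only if $\zeta$ has no zero with real part greater than
$\theta$. For each choice of $n$ and $\OO$, the Riemann hypothesis holds if and
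only if the infimum in (2) is $n+\frac14$.

Theorems \ref{theo:countm} and \ref{theo:equim} in Section \ref{sec:main} allow
congruence conditions. Two questions are left open. The first is the exact
maximal order of the counting error, between $s^{2n}\ln\ln s$ and
$s^{2n}(\ln s)^{2/3}$. We prove that it is equivalent to the classical lattice
point problem for $\OO$ in four-dimensional balls. There the best upper bound
comes from Walfisz's estimate for the sum of divisors \cite{Wal63}, which is
still the record \cite{BD}. The second is the best exponent in (1) if
$\Theta<6/7$.

The closest earlier estimates concern smoothly weighted counts of all the zeros
of a quadratic form, by Heath-Brown \cite{HB} and Getz \cite{Getz}. In our
$4n+4$ variables, Getz's theorem gives a secondary term of order $s^{n+1}$ and
an error $O(s^{n+1/2+\eps})$. In Theorem \ref{theo:equi} (1) the cutoff is
sharp, the vectors are primitive, and there is no secondary term. The models
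for (2) are the criteria of Franel and Landau for Farey fractions and of Zagier
\cite{Zag} for closed horocycles. That height zeta functions of flag varieties
are Eisenstein series is due to Franke, Manin and Tschinkel \cite{FMT}. This
explains the quotients of zeta functions below, although we do not use it.

Section \ref{sec:denom} counts the points with a given denominator. Section
\ref{sec:plane} bounds sums of angular characters over primitive points of
planar lattices. In Section \ref{sec:fourier}, we expand $F$ along the centre
of $\Heis$ and show that the nonzero frequencies produce such planar sums. The
key fact is that the trivial angular character never occurs, which is why there
is no term of order $s^{n+1}$.

\section{A reminder on quaternion algebras}\label{sec:quat}

This section fixes notation and lists the classical facts that we need; see
\cite{Vig80,Voi}.

We put $\e(t)=e^{2\pi it}$, $|x|=\n(x)^{1/2}$ and
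$\langle x,y\rangle=\tr(\overline x\cdot y)$, so that
$\langle xc,y\rangle=\langle x,y\overline c\,\rangle$ for $c\in\HH$. The dual
of a lattice $\Lambda$ for this pairing is $\Lambda^\#$, and
$\Lambda_p=\Lambda\otimes\ZZ_p$. Volumes are Euclidean, with $1,i,j,k$
orthonormal. The mean value of a periodic function on a lattice is denoted by
$\EE$. Euler's function is $\varphi$, Ramanujan's sum is $\mathbf c_q(h)$, and
$\zeta_N(z)=\zeta(z)\prod_{p|N}(1-p^{-z})$. Implied constants may depend on
$n$, $\OO$, $\eps$ and the fixed ideals.

An \emph{ideal} is a nonzero left fractional ideal of $\OO$. Ideals are locally
principal, and form finitely many classes under right multiplication by
$A^\times$. If $J\subset I$, then $[I:J]=(\n(J)/\n(I))^2$. For $\delta\mid D$,
let $\PP_\delta$ be the two-sided ideal whose square is $\delta\OO$, and let
$\DD=\PP_D$. Then
$$
I^\#=\n(I)^{-1}\DD^{-1}I .
$$
The covolume of $\OO$ is $D/4$ and $\tr\OO=\ZZ$. Hence
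$\OO_0=\OO\cap\Im\HH$ has covolume $D/2$ in $\Im\HH$. Moreover $\N(\OO)$ is an
extension of $\OO^m$ by $\OO_0$, so that
\begin{equation}\label{eq:haar}
d\Haar=\frac2D\Big(\frac4D\Big)^m dw\,du .
\end{equation}

For an ideal $I\subset\OO$, let $\mu(I)=\prod_p\mu(I_p)$. Here $\mu(I_p)$ is
$1$ if $I_p=\OO_p$, is $-1$ if $I_p$ is maximal, is $p$ if $p\nmid D$ and
$I_p=p\OO_p$, and is $0$ otherwise. The ring $\OO_p$ has $p+1$ maximal left
ideals if $p\nmid D$, and one if $p\mid D$. Hence, for every ideal
$\mathfrak a\subset\OO$,
\begin{equation}\label{eq:mobius}
\sum_{\mathfrak a\subset I\subset\OO}\mu(I)=\mathbf 1_{\mathfrak a=\OO},
\qquad
\sum_{I\subset\OO}\frac{\mu(I)}{\n(I)^{z}}=\frac1{\zeta(z)\zeta_D(z-1)},
\end{equation}
and the series converges absolutely for $\Re z>2$.

\begin{lemm}\label{lem:gauss}
For every ideal $J$ and all coprime integers $j$ and $q\geq1$, we have
$$
\EE_{x\in J}\e\Big(\frac{j\n(x)}{q\n(J)}\Big)=G(q):=q^{-2}\prod_{p\mid(q,D)}(-p).
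$$
\end{lemm}

\begin{proof}
We may assume that $q=p^k$ with $k\geq1$. Since $J_p$ is principal and
$\n(\OO_p^\times)=\ZZ_p^\times$, we may replace $J_p$ by $\OO_p$ and $j$ by $1$.
If $p\nmid D$, the norm form is a sum of two hyperbolic planes, each
contributing $q^{-1}$. If $p\mid D$, it is $N_0\oplus pN_0$, where $N_0$ is the
norm form of the unramified quadratic extension of $\ZZ_p$. The mean of
$\e(N_0/p^k)$ is $(-p)^{-k}$, so we obtain $(-p)^{-k}(-p)^{1-k}=-p^{1-2k}$.
\end{proof}

For an ideal $K$ of any maximal order of $A$, let
$r_K(k)=\card\{c\in K:\n(c)=k\n(K)\}$. Let $\sigma^*(k)$ be the sum of the
divisors of $k$ that are prime to $D$. By Eichler's theory of Brandt matrices
and his mass formula \cite[Chap.~25, 41]{Voi}, the numbers
$r_K(k)-\frac{24}{\varphi(D)}\sigma^*(k)$ are the coefficients of a cusp form of
weight $2$ on $\Gamma_0(D)$, and finitely many forms arise. Such coefficients
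are $O(k^{1/2+\eps})$, and their sum over $k\leq x$ is $O(x^{5/6+\eps})$ (apply
\cite[Prop.~1.1]{FI} to newforms). We retain two consequences. First, uniformly
in $K$,
\begin{equation}\label{eq:eichler}
\sum_{k\leq x}r_K(k)=\frac{24}{\varphi(D)}\sum_{k\leq x}\sigma^*(k)+O(x^{6/7}).
\end{equation}
Second, since $r_{K'^{-1}K}(p)>0$ for large primes $p$, we have the following.

\begin{lemm}\label{lem:prime}
For every large enough prime $p$ and all ideals $K,K'$, the ideal $K$ contains
an ideal of norm $p\n(K)$ in the class of $K'$.
\end{lemm}

Finally, let
$P(x)=\frac{24}{\varphi(D)}\sum_{k\leq x}\sigma^*(k)-\frac{2\pi^2}Dx^2$.
Walfisz \cite{Wal63,Wal32} proved that
$\sum_{k\leq x}\sigma(k)-\frac{\pi^2}{12}x^2$ is $O(x(\ln x)^{2/3})$, and is
$O(x)$ in quadratic mean. Since
$\sigma^*(k)=\sum_{d|(k,D)}\mu(d)\,d\,\sigma(k/d)$, we have for all $x>0$
\begin{equation}\label{eq:walfisz}
P(x)\ll x\,(\ln(x+2))^{2/3},\qquad\int_0^xP(t)^2\,dt\ll x^3 .
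\end{equation}

\section{Rational points with a given denominator}\label{sec:denom}

In this section the denominator is fixed and primitivity is ignored. For ideals
$J\subset I$ and $c\in J-\{0\}$, let
$$
X_{I,J}(c)=\{(ac^{-1},\alpha c^{-1}):a\in I,\ \alpha\in J^m,\
\langle a,c\rangle=\n(\alpha)\}\subset\Heis .
$$
This set is invariant under $\N(\OO)$. It does not change when $I$, $J$ and $c$
are multiplied on the right by the same element. For $\eta\in(\DD^{-1})^m$, the
character $\chi_\eta(w_0,w)=\e(\langle w,\eta\rangle)$ is trivial on $\N(\OO)$.
Let $T_{I,J}(c,\eta)$ be its sum over $\N(\OO)\bs X_{I,J}(c)$. A star on a sum
over $j\bmod q$ means that $(j,q)=1$.

\begin{lemm}\label{lem:fibre}
We have
$$
T_{I,J}(c,\eta)=\frac{\n(c)^{2n-1}}{\n(I)\n(J)^{2m}}
\sum_{q\geq1:\;c\in q\DD^{-1}I}\ \sideset{}{^*}\sum_{j\bmod q}\
\EE_{\alpha\in J^m}\e\Big(\frac{j\n(\alpha)}{q\n(I)}
+\langle\alpha c^{-1},\eta\rangle\Big).
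$$
\end{lemm}

\begin{proof}
Define the positive integer $g$ by $\langle I,c\rangle=g\n(I)\ZZ$. Then
$q\mid g$ if and only if $c\in q\DD^{-1}I$. An orbit is given by a class
$\alpha\in J^m/\OO^mc$ and, once $\alpha$ is represented, by a solution $a\in I$
of $\langle a,c\rangle=\n(\alpha)$ modulo $\OO_0c$. There are
$(\n(c)/\n(J))^{2m}$ classes $\alpha$.

The form $\langle\cdot,c\rangle$ maps $\OO c$ onto $\n(c)\ZZ$ with kernel
$\OO_0c$. So the number of $a$ is $0$ unless $g\n(I)$ divides $\n(\alpha)$, in
which case it is
$$
[I:\OO c]\,/\,[g\n(I)\ZZ:\n(c)\ZZ]=g\n(c)/\n(I).
$$
We conclude with the identity
$g\,\mathbf 1_{g|h}=\sum_{q|g}\sum^*_{j\bmod q}\e(jh/q)$ for
$h=\n(\alpha)/\n(I)$.
\end{proof}

To the pair $J\subset I$ we attach
\begin{equation}\label{eq:rescale}
\Lambda=\n(I)^{-1/2}I,\quad\Lambda'=\n(I)^{-1/2}J,\quad L=(\Lambda')^m,\quad
M=\n(J)/\n(I),\quad N=MD .
\end{equation}
Then $\n$ is integral on $\Lambda$, and
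$\Lambda^\#=\DD^{-1}\Lambda\subset\Lambda'^{\#}=M^{-1}\DD^{-1}\Lambda'$. Hence
$N\Lambda^\#\subset\Lambda'$, $NL^\#\subset L$ and $N\n(L^\#)\subset\ZZ$. For
$\beta\in L^\#$, let
$$
S_\beta(q)=q^{2m}\sideset{}{^*}\sum_{j\bmod q}\
\EE_{\alpha\in L}\e\Big(\frac{j\n(\alpha)+\langle\alpha,\beta\rangle}q\Big).
$$

\begin{lemm}\label{lem:raman}
The function $S_\beta$ is multiplicative, and
$S_0(q)=\varphi(q)\,q^{2m}G(q/(q,M))^m$. If $q=p^k$ with $k\geq v_p(N)$, then
$$
S_\beta(q)=\mathbf 1_{\beta\in L_p}\;q^{2m}\,G(q/(q,M))^m\;\mathbf c_q(\n(\beta)).
$$
In particular $S_\beta(p^k)=\mathbf c_{p^k}(\n(\beta))$ if $p\nmid N$.
\end{lemm}

\begin{proof}
The first two claims follow from the Chinese remainder theorem and Lemma
\ref{lem:gauss}. For the third, we compute the mean over $L_p$. If
$\gamma\in L_p^\#$, then $q\gamma\in L_p$, and translating $\alpha$ by $q\gamma$
multiplies the summand by $\e(\langle\gamma,\beta\rangle)$. So the mean vanishes
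unless $\beta\in L_p$. If $\beta\in L_p$, we write
$j\n(\alpha)+\langle\alpha,\beta\rangle=j\n(\alpha+j^{-1}\beta)-j^{-1}\n(\beta)$
and apply Lemma \ref{lem:gauss}.
\end{proof}

\section{Primitive points in planar lattices}\label{sec:plane}

This section proves a twisted estimate for the primitive circle problem, with
polynomial uniformity in the lattice and the twist. See \cite{HN,BNRW} for
related problems. The use of local zero-free regions together with a density
theorem goes back to Hooley, Huxley and Ramachandra \cite{Ram}. Let
$$
W_0=\mathbf 1_{[0,1]},\quad W_1(t)=\max\{1-t,0\},\qquad
\theta_0=\max\{\Theta,6/7\},\quad\theta_1=\Theta .
$$

\begin{prop}\label{prop:plane}
Fix an integer $N\geq1$ and $\eps>0$. Let $H\geq2$, let $\nu$ be an integer with
$1\leq\nu\leq H$, and let $\omega_1,\omega_2\in\CC$ satisfy
$|\omega_1|,|\omega_2|\leq H$ and $|\Im(\overline{\omega_1}\omega_2)|\geq1/H$.
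Then, for $R\geq1$ and $i\in\{0,1\}$,
$$
\sum_{\substack{\lambda=r\omega_1+t\omega_2\\ (r,t)=1,\ N|r}}
|\lambda|^{2n}\Big(\frac\lambda{|\lambda|}\Big)^\nu\,
W_i\Big(\frac{|\lambda|^2}{R^2}\Big)\ll H^{O(1)}R^{2n+\theta_i+\eps},
$$
with constants depending only on $n,N,\eps$.
\end{prop}

\begin{proof}
After multiplying $\omega_1,\omega_2,R$ by $2H^2$ and enlarging $H$, we may
assume that the nonzero vectors of $\ZZ\omega_1+\ZZ\omega_2$ have length at
least $2$. By M\"obius inversion, the sum of a function $g$ over our set of
$\lambda$ is
$$
\sum_{d|N}\mu(d)\sum_{(k,N)=1}\mu(k)\sum_{\lambda\in\Omega_d-\{0\}}g(k\lambda),
\qquad\Omega_d=\ZZ N\omega_1+\ZZ d\omega_2 .
$$
Fix $\Omega=\Omega_d$, and put
$$
Z(z)=\sum_{\lambda\in\Omega-\{0\}}(\lambda/|\lambda|)^\nu|\lambda|^{-z},\qquad
Q(x)=\sum_{\lambda\in\Omega,\ 0<|\lambda|\leq x}(\lambda/|\lambda|)^\nu .
$$

\emph{Step 1: the case $i=1$.} Since $\nu\neq0$, the function
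$\pi^{-z/2}\Gamma(\frac{z+\nu}2)Z(z)$ is entire. Up to a root of unity and the
covolume of $\Omega$, it equals the same function for the Euclidean dual lattice
at $2-z$ (Epstein's functional equation, \cite[Chap.~I, \S5]{Sie}). Stirling's
formula and the Phragm\'en--Lindel\"of principle give
\begin{equation}\label{eq:convex}
Z(\sigma+it)\ll H^{O(1)}(1+|t|)^{1-\sigma/2+\eps}\qquad(0\leq\sigma\leq2).
\end{equation}
For $i=1$, the sum over $k$ and $\lambda$ is
$$
\frac1{2\pi i}\int_{\Re z=3}\frac{Z(z)}{\zeta_N(z)}\,
\frac{2R^{z+2n}}{(z+2n)(z+2n+2)}\,dz .
$$
On $\Re z\geq\Theta+\eps$ we have $1/\zeta_N(z)\ll(1+|\Im z|)^\eps$, by
\cite[\S14.2]{Tit}. Moving the contour to $\Re z=\Theta+\eps$ proves this case.

\emph{Step 2: we have $Q(x)\ll H^{O(1)}x^{2/3}$.} We may assume that $x\geq2$.
Van der Corput's lemma gives $J_\nu(X)\ll(1+\nu)X^{-1/2}$ for the Bessel
function. Since
$\int_0^XrJ_\nu(r)\,dr=XJ_{\nu+1}(X)+\nu\int_0^XJ_{\nu+1}(r)\,dr$, the Fourier
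transform of $g(\lambda)=(\lambda/|\lambda|)^\nu\mathbf 1_{|\lambda|\leq x}$ is
$O(\nu^2x^{1/2}|y|^{-3/2})$ at $y\neq0$. It vanishes at $y=0$.

Convolve $g$ with a smooth bump of mass $1$ and radius $\delta=x^{-1/3}$. By
Poisson's formula, the sum of the convolution over $\Omega$ is
$\ll H^{O(1)}x^{1/2}\delta^{-1/2}=H^{O(1)}x^{2/3}$. The same argument for
characteristic functions of discs shows that $O(H^{O(1)}x^{2/3})$ points of
$\Omega$ lie within $\delta$ of the circle $|\lambda|=x$. At the other nonzero
points of the disc, the convolution changes $g$ by $O(\nu\delta/|\lambda|)$,
which sums to $O(\nu x^{2/3})$.

\emph{Step 3: the case $i=0$.} Take a smooth dyadic partition of unity, given by
a function $\psi$ supported in $[\frac12,2]$. By partial summation, it suffices
to prove for $R$ large and $1\leq V\leq R$ that
$$
\Sigma=\sum_{(k,N)=1}\mu(k)\,\psi(k/V)\,Q(R/k)\ll H^{O(1)}R^{\theta_0+O(\eps)} .
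$$
Let $Y=R/V$. If $Y\geq R^{3/7}$, then Step 2 gives
$\Sigma\ll H^{O(1)}RY^{-1/3}\leq H^{O(1)}R^{6/7}$.

Assume that $Y\leq R^{3/7}$, and let $T=YR^{1/7}$. Let $\chi$ be smooth, equal
to $1$ on $[0,1]$ and to $0$ beyond $1+1/T$, with $\chi^{(j)}\ll_jT^j$. Replace
the condition $k|\lambda|\leq R$ by the weight $\chi(k|\lambda|/R)$. This
affects $O(Y^2)$ vectors $\lambda$, and $O(1+V/T)$ integers $k$ for each of
them. So $\Sigma$ changes by $O(Y^2+RY/T)=O(R^{6/7})$. For any $\sigma>0$, the
new sum is
\begin{equation}\label{eq:mellin}
\frac1{2\pi i}\int_{\Re z=\sigma}Z(z)\,M_V(z)\,R^z\,\widetilde\chi(z)\,dz,
\qquad M_V(z)=\sum_{(k,N)=1}\frac{\mu(k)\psi(k/V)}{k^z}\,.
\end{equation}
The Mellin transform satisfies
$\widetilde\chi(z)\ll_j|z|^{-1}(1+|z|/T)^{-j}$, so the range
$|\Im z|>TR^\eps$ is negligible.

For $|t|\leq R$, let $\beta(t)$ be the maximum of $\frac12$ and of the real
parts of the zeros $\rho$ of $\zeta$ with $|\Im\rho-t|\leq R^\eps$. Littlewood's
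argument \cite[\S14.2]{Tit} is local: it applies the Borel--Carath\'eodory and
three circles theorems to $\ln\zeta$ on zero-free discs of bounded radius. It
gives $1/\zeta_N(z)\ll R^\eps$ when $\Re z\geq\beta(t)+\eps$ and
$|\Im z-t|\leq R^\eps/2$. Write
$M_V(z)=\frac1{2\pi i}\int\widetilde\psi(v)V^v\zeta_N(z+v)^{-1}dv$, truncate at
$|\Im v|=R^\eps/2$, and move to $\Re(z+v)=\beta(t)+\eps$. Since
$\widetilde\psi$ decays rapidly, we obtain
$$
M_V(\sigma+it)\ll V^{\beta(t)-\sigma}R^{O(\eps)} .
$$

Let $a(\beta)=3(1-\beta)/(2-\beta)$. By Ingham's theorem
\cite[Theo.~9.19(B)]{Tit}, $\zeta$ has $O(U^{a(\beta)}\ln^5U)$ zeros with
$\Re\rho\geq\beta$ and $|\Im\rho|\leq U$. So for $1\leq U\leq R$ and
$\beta\geq\frac12$, the set $\{|t|\leq U:\beta(t)\geq\beta\}$ has measure
$\ll U^{a(\beta)}R^{O(\eps)}$. We split according to the sizes of $|t|$ and
$\beta(t)$ and use \eqref{eq:convex}. For $\eps\leq\sigma\leq1$, the integral
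\eqref{eq:mellin} is then
$$
\ll H^{O(1)}R^{O(\eps)}\max_{1\leq U\leq T,\ 1/2\leq\beta\leq\Theta}
Y^\sigma\,V^\beta\,U^{a(\beta)-\sigma/2}.
$$
On $[\frac12,1]$, the function $3\beta+a(\beta)$ increases and $\beta+a(\beta)$
decreases. Also $a(\theta_0)\leq\frac38<\frac{\theta_0}2$. Hence, for
$\frac12\leq\beta\leq\theta_0$,
\begin{equation}\label{eq:ineq}
3\beta+a(\beta)\leq\tfrac72\theta_0,\qquad\beta+a(\beta)\leq\tfrac32 .
\end{equation}

$\bullet$ If $Y\leq R^{1/7}$, take $\sigma=\theta_0$. Since
$U^3\leq R^{6/7}\leq V$, the expression in the maximum is
$R^{\theta_0}V^{\beta-\theta_0}U^{a(\beta)-\theta_0/2}
\leq R^{\theta_0}U^{3\beta+a(\beta)-7\theta_0/2}\leq R^{\theta_0}$.

$\bullet$ If $Y=R^y$ with $\frac17\leq y\leq\frac37$, take $\sigma=\eps$. The
exponent of $R$ is at most $(1-y)\beta+(y+\frac17)a(\beta)+\eps$, which is
affine in $y$. Apart from $\eps$, its values at the two endpoints are
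$\frac27(3\beta+a(\beta))$ and $\frac47(\beta+a(\beta))$. Both are at most
$\theta_0$, by \eqref{eq:ineq}.
\end{proof}

\section{Fourier computations in quaternionic Heisenberg groups}
\label{sec:fourier}

The goal of this section is the equidistribution of the sets $X_{I,J}(c)$ on
average over $c$.

\begin{prop}\label{prop:fourier}
Let $J\subset I$ be ideals and let $\eps>0$. There is $\ell$ such that, for
every Schwartz function $F$, every $s\geq1$ and $i\in\{0,1\}$,
$$
\sum_{c\in J-\{0\}}W_i\Big(\frac{\n(c)}{s\n(I)}\Big)
\Big(\sum_{x\in X_{I,J}(c)}F(x)-T_{I,J}(c,0)\int F\,d\Haar\Big)
\ll\|F\|_\ell\;s^{\,n+\theta_i/2+\eps}.
$$
\end{prop}

\begin{proof}
We divide $a,\alpha,c$ by $\n(I)^{1/2}$ and use the notation \eqref{eq:rescale}.
Now $a\in\Lambda$, $\alpha\in L$, $c\in\Lambda'$, and the weight is
$W_i(\n(c)/s)$. For $\xi\in\Im\HH$, let
$\widehat F(w,\xi)=\int F(w,u)\,\e(\langle u,\xi\rangle)\,du$.

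\emph{Step 1: summation over $a$.} We claim that
\begin{equation}\label{eq:poisson}
\sum_{x\in X_{I,J}(c)}F(x)=\frac{2\n(c)}D\sum_{d\in\Lambda^\#/\ZZ c}\
\sum_{\alpha\in L}\widehat F\big(\alpha c^{-1},\Im(d\,\overline c)\big)\;
\e\big(\Re(dc^{-1})\n(\alpha)\big).
\end{equation}
Fix $\alpha$, and take $\phi\in C_c^\infty(\,]-1,1[\,)$ with $\phi(0)=1$. Apply
Poisson's formula on $\Lambda$, which has covolume $D/4$, to
$$
a\mapsto F(\alpha c^{-1},\Im(ac^{-1}))\;\phi(\langle a,c\rangle-\n(\alpha)).
$$
Write $a=(\frac t{2\n(c)}+u)c$ with $t\in\RR$ and $u\in\Im\HH$. Then
$t=\langle a,c\rangle$, $da=\frac{\n(c)}2\,dt\,du$ and
$\langle a,d\rangle=t\Re(dc^{-1})+\langle u,\Im(d\,\overline c)\rangle$. So each
$d\in\Lambda^\#$ contributes the term displayed in \eqref{eq:poisson}, times
$\widehat\phi(\Re(dc^{-1}))$. Replacing $d$ by $d+c$ adds $1$ to
$\Re(dc^{-1})$, and $\sum_{k\in\ZZ}\widehat\phi(x+k)=1$. This proves the claim.

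\emph{Step 2: the terms with $\Im(d\,\overline c)=0$.} Here $c=qc_0$ and
$d=jc_0$, with $c_0\in\Lambda^\#$ and $j$ a unit modulo $q$. Let $f$ be the
Fourier transform of $\widehat F(\cdot,0)$ on $\HH^m$ for the pairing
$\langle\,,\rangle$. The covolume of $L$ is $v_L=(M^2D/4)^m$. By Poisson's
formula on the cosets of $qL$ in $L$, the contribution of these terms to
\eqref{eq:poisson} is
$$
\frac2{Dv_L}\sum_{c=qc_0}\n(c_0)^{2n-1}q^{2n}
\sum_{\beta\in L^\#}f(\beta\,\overline{c_0})\,S_\beta(q).
$$
By \eqref{eq:haar} and Lemma \ref{lem:fibre}, the terms $\beta=0$ add up to
$T_{I,J}(c,0)\int F\,d\Haar$.

Fix $\beta\neq0$ and $c_0$. The number $h=N^2\n(\beta)$ is a positive multiple
of $N$. By Lemma \ref{lem:raman}, $S_\beta(q)$ vanishes unless $q=q_1q_2$ with
$q_1\mid h^2$ and $(q_2,h)=1$, and then $S_\beta(q)=S_\beta(q_1)\mu(q_2)$. We
have $|S_\beta(q_1)|\leq q_1^{2m+1}$. The condition $qc_0\in\Lambda'$ depends
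only on $q_1$, since $N\Lambda^\#\subset\Lambda'$.

The standard bound $\sum_{k\leq x}\mu(k)\ll x^{\Theta+\eps}$ holds up to a
factor $\prod_{p|h}(1-p^{-1/2})^{-1}\leq h^2$ when $k$ is required to be prime
to $h$. Partial summation in $q_2$ gives
$$
\sum_{q:\;qc_0\in\Lambda'}q^{2n}S_\beta(q)\,W_i(q^2\n(c_0)/s)
\ll h^{O(1)}s^{\,n+\Theta/2+\eps}.
$$
Now $|\beta\,\overline{c_0}|=|\beta||c_0|$, both factors are bounded away from
$0$, and $f$ decays rapidly. So the sum over $\beta\neq0$ and $c_0$ is
$O(\|F\|_\ell\,s^{n+\Theta/2+\eps})$ for $\ell$ large enough.

\emph{Step 3: the orbits of the remaining terms.} Consider the pairs
$(d,c)\in\Lambda^\#\times\Lambda'$ with $\xi=\Im(d\,\overline c)\neq0$. An
element $\gamma=\left(\begin{smallmatrix}r'&t'\\r&t\end{smallmatrix}\right)$ of
$\Gamma_0(N)$ acts on them by $(d,c)\mapsto(r'd+t'c,\,rd+tc)$, since
$N\Lambda^\#\subset\Lambda'$. This action is free and preserves $\xi$. Modulo
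$d\mapsto d+c$, an orbit is parametrised by the coprime pairs $(r,t)$ with
$N\mid r$.

The lattice $\ZZ d+\ZZ c\subset\Lambda^\#$ has covolume $|\xi|$. A reduced basis
of it consists of two vectors of length at least $N^{-1/2}$, the product of the
lengths being at most $2|\xi|$. Since $\Gamma_0(N)$ has finite index in
$\mathrm{SL}_2(\ZZ)$, every orbit has a representative with
\begin{equation}\label{eq:reduced}
1\ll|d|,\,|c|\ll|\xi| .
\end{equation}
In particular, the sum of $|\xi|^{-9}$ over all orbits converges. It remains to
show that one orbit contributes
$O(|\xi|^{-9}\|F\|_\ell\,s^{n+\theta_i/2+\eps})$.

Fix a representative satisfying \eqref{eq:reduced}, and identify $\RR+\RR\xi$
with $\CC$ by $\xi/|\xi|\mapsto i$. Then $\tau=dc^{-1}=x+iy$ has
$y=|\xi|/\n(c)>0$. The element $\gamma$ replaces $\tau$ by $\gamma\tau$ and $c$
by $(r\tau+t)c$. Put
$$
\lambda=|c|\,(r\tau+t),\qquad\omega=\lambda/|\lambda|,\qquad v=c/|c|,\qquad
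F_\xi(w)=\widehat F(|\xi|^{-1/2}w,\xi).
$$
For a Schwartz function $g$ on $\HH^m$, let
$\vartheta_g(\tau)=y^m\sum_{\alpha\in L}g(\sqrt y\,\alpha)\,\e(x\n(\alpha))$.
The pair $\gamma(d,c)$ has second coordinate $|\lambda|\,\omega v$, and its term
in \eqref{eq:poisson} is
\begin{equation}\label{eq:term}
\frac2D\,|\xi|^{-m}\,|\lambda|^{2n}\;\vartheta_g(\gamma\tau)
\qquad\text{with}\quad g(w)=F_\xi(w\,\overline v\,\overline\omega).
\end{equation}

\emph{Step 4: the Hermite expansion.} Let $\mathscr H_k$ be the space of Hermite
functions of degree $k$ on $\HH^m=\RR^{4m}$. These are the functions
$p(w)e^{-2\pi\n(w)}$, where $p$ is a polynomial (of degree $k$) with
$(w\cdot\nabla-\frac1{8\pi}\nabla^2)p=kp$. The space $\mathscr H_k$ is invariant
under the orthogonal group.

By the theorem of Shintani and Vign\'eras \cite{Shi,Vig77}, if
$g\in\mathscr H_k$, then $y^{-m-k/2}\vartheta_g$ transforms like a modular form
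of weight $2m+k$ on $\Gamma_0(N)$, with the quadratic character attached to $L$.
This character is trivial, because $L$ has rank $4m$ and square Gram determinant
$(M^2D)^{2m}$. Thus
\begin{equation}\label{eq:theta}
\vartheta_g(\gamma\tau)=\omega^{2m+k}\,\vartheta_g(\tau)\qquad(g\in\mathscr H_k).
\end{equation}

Expand $F_\xi$ in Hermite functions, and then under right multiplication by the
unit circle of $\CC$:
$$
F_\xi=\sum_{k\geq0}\sum_{|l|\leq k}f_{k,l},\qquad f_{k,l}\in\mathscr H_k,\qquad
f_{k,l}(w\,\overline\omega)=\omega^lf_{k,l}(w).
$$
Only $|l|\leq k$ occurs, since a polynomial of degree $k$ restricts to a
trigonometric polynomial of degree at most $k$ on each circle. Let
$g_{k,l}(w)=f_{k,l}(w\,\overline v)$, an element of $\mathscr H_k$ that does not
depend on $\gamma$. By \eqref{eq:term} and \eqref{eq:theta}, the orbit
contributes
\begin{equation}\label{eq:orbit}
\frac2D\,|\xi|^{-m}\sum_{k,l}\vartheta_{g_{k,l}}(\tau)
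\sum_{(r,t)=1,\ N|r}|\lambda|^{2n}\Big(\frac\lambda{|\lambda|}\Big)^{2m+k+l}
W_i\Big(\frac{|\lambda|^2}s\Big).
\end{equation}
The exponent $\nu=2m+k+l$ is at least $2m$, hence \emph{never zero}. We apply
Proposition \ref{prop:plane} with $\omega_1=|c|\tau$, $\omega_2=|c|$,
$R=\sqrt s$ and $H\ll(k+1)|\xi|$. The inner sum is
$\ll((k+1)|\xi|)^{O(1)}s^{n+\theta_i/2+\eps}$.

By \eqref{eq:reduced}, we have $|\xi|^{-1}\ll y\ll|\xi|$, so that
$$
\vartheta_{g_{k,l}}(\tau)\ll|\xi|^m\sup_w\,(1+|w|)^{4m+1}|f_{k,l}(w)| .
$$
The function $f_{k,l}$ is an average of rotations of the $\mathscr H_k$-component
of $F_\xi$. Hermite components of a Schwartz function decay faster than any
power of $k$ in the Schwartz topology \cite[Theo.~V.13]{RS}. Each Schwartz
seminorm of $F_\xi$ decays faster than any power of $|\xi|$. So for every $B$
there is $\ell$ such that the above supremum is
$\ll((k+1)|\xi|)^{-B}\|F\|_\ell$. Taking $B$ large gives the required bound for
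\eqref{eq:orbit}.
\end{proof}

\section{Counting and equidistribution of rational points}\label{sec:main}

We now prove the theorems of the introduction, with congruence conditions. Fix
a nonzero two-sided ideal $\mm\subset\OO$. Define $\Psi_\mm$ and $\E_{\mm,F}$ as
$\Psi$ and $\E_F$, using only the triples with $\alpha\in\mm^m$ and $c\in\mm$.
Let $C_\mm=\frac{4\pi^2}{(2n+1)D}\prod_p\delta_p>0$, where
$$
\delta_p=\begin{cases}
(1-p^{-2n})(1-p^{-2n-2})&\text{if }p\nmid D\n(\mm),\\
(1-(-p)^{-n})(1-(-p)^{-n-1})&\text{if }p\mid D,\ p\nmid\n(\mm),\\
\operatorname{vol}(\OO_p^\times)\,[\ZZ_p:\tr\mm_p]\,[\OO_p:\mm_p]^{-n}
&\text{if }p\mid\n(\mm),
\end{cases}
$$
and $\operatorname{vol}(\OO_p)=1$. Note that $C_\OO=C$. Let
$E_\mm(s)=\Psi_\mm(s)-C_\mm s^{2n+1}$.

\begin{theo}\label{theo:countm}
As $s\to+\infty$:

(1) $E_\mm(s)=O(s^{2n}(\ln s)^{2/3})$ and
$\frac1s\int_0^sE_\mm(t)^2\,dt\asymp s^{4n}$.

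(2) $\limsup\,|E_\mm(s)|/(s^{2n}\ln\ln s)>0$.

(3) For every nondecreasing function $\varpi\geq1$, we have
$E_\OO(s)=O(s^{2n}\varpi(s))$ if and only if
$\card\{c\in\OO:\n(c)\leq s\}=\frac{2\pi^2}Ds^2+O(s\,\varpi(s))$.
\end{theo}

\begin{theo}\label{theo:equim}
For every $\eps>0$ there is $\ell$ such that, for every Schwartz function $F$
and every $s\geq1$,
$$
\E_{\mm,F}(s)\ll\|F\|_\ell\;s^{\,n+\theta_0/2+\eps},\qquad
\frac1s\int_0^s\E_{\mm,F}(t)\,dt\ll\|F\|_\ell\;s^{\,n+\Theta/2+\eps}.
$$
\end{theo}

In both proofs, $I$ ranges over the ideals contained in $\OO$, and $J=I\cap\mm$.
By \eqref{eq:mobius}, the multiset of points $(ac^{-1},\alpha c^{-1})$ under
study is
\begin{equation}\label{eq:sieve}
\sum_I\mu(I)\sum_{c\in J,\ 0<\n(c)\leq s}X_{I,J}(c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:countm}]
For $q\geq1$, let $K=J\cap q\DD^{-1}I$ and $M=\n(J)/\n(I)$. Lemmas
\ref{lem:fibre} and \ref{lem:gauss} turn \eqref{eq:sieve} into
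$$
\Psi_\mm(s)=\sum_{I,q}b(I,q)\sum_{k\leq s/\n(K)}r_K(k)\,k^{2n-1},\qquad
b(I,q)=\mu(I)\,\frac{\varphi(q)\,G(q/(q,M))^m\,\n(K)^{2n-1}}{\n(I)\n(J)^{2m}} .
$$
Since $q\mm I\subset K\subset q\DD^{-1}I$, we have $\n(K)\asymp q^2\n(I)$ and
$b(I,q)\ll|\mu(I)|\,q^{2n+1}$. So the series
$$
B(z)=\sum_{I,q}b(I,q)\n(K)^{-z}=\sum_{l\geq1}b(l)\,l^{-z}
$$
converges absolutely, as a sum over $(I,q)$, for $\Re z>n+1$. It is an Euler
product. If $p\nmid\n(\mm)$, then locally $J=I$ and $\n(K)=\n(I)q^2/(q,D)$, and
summing a geometric series gives
\begin{equation}\label{eq:euler}
B_p(z)=\frac{1-p^{-z}}{1-p^{2n+1-2z}}\times\begin{cases}
(1-p^{1-z})(1-p^{2n-2z})&\text{if }p\nmid D,\\
(1+(-p)^np^{-z})(1+(-p)^{n+1}p^{-z})&\text{if }p\mid D.
\end{cases}
\end{equation}
In particular $B_p(2n+1)=\delta_p$ for these primes.

Let us check the same equality when $p\mid\n(\mm)$. If $\mu(I_p)\neq0$, then
$J_p=\mm_p$. Integrating first in $a$ shows that the terms of $B_p(2n+1)$ with
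a given $I_p$ add up to
$$
\mu(I_p)\sum_{x\in\QQ_p/\ZZ_p}\ \int_{I_p\times\mm_p^m\times\mm_p}
\e\big(x(\n(\alpha)-\langle a,c\rangle)\big)\,da\,d\alpha\,dc ,
$$
where $q$ is the denominator of $x\n(I)$. Summing over $I_p$ restricts $a$ to
$\OO_p^\times$. The integral in $c$ then vanishes unless
$x\tr\mm_p\subset\ZZ_p$. There are $[\ZZ_p:\tr\mm_p]$ such $x$. For them the
integrand is $1$, since $\n(\alpha)\in\tr\mm_p$. Hence $B_p(2n+1)=\delta_p$.

Put
$$
\mathscr R(x)=\frac{24}{\varphi(D)}\sum_{k\leq x}\sigma^*(k)k^{2n-1}
-\frac{4\pi^2x^{2n+1}}{(2n+1)D}
=x^{2n-1}P(x)-(2n-1)\int_0^xP(t)\,t^{2n-2}dt .
$$
Since $n\geq2$, we have $2n-\frac17>n+1$. So \eqref{eq:eichler} and partial
summation yield
\begin{equation}\label{eq:explicit}
E_\mm(s)=\sum_{l\geq1}b(l)\,\mathscr R(s/l)+O(s^{2n-1/7}),\qquad
\sum_{l\geq1}|b(l)|\,l^{-2n}<+\infty .
\end{equation}

(1) The upper bounds follow from \eqref{eq:explicit}, \eqref{eq:walfisz} and
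Minkowski's inequality. On $]k,k+1[$ the function $\Psi_\mm$ is constant, so
$|E_\mm'|\asymp k^{2n}$ there. This gives the lower bound for the mean square.

(2) By \eqref{eq:explicit}, the jump of $E_\mm$ at an integer $k$ is
$f(k)+O(k^{2n-1/7})$, where
$$
f(k)=\frac{24}{\varphi(D)}\sum_{lk'=k}b(l)\,\sigma^*(k')\,k'^{\,2n-1}.
$$
This function is a product of local factors, and is not identically zero since
$C_\mm>0$. So $f(k_0)\neq0$ for some $k_0$ whose prime factors all divide
$D\n(\mm)$. Let $k_1$ be the product of the primes $p\leq y$ that do not divide
$D\n(\mm)$, and let $k=k_0k_1$. For these primes $b(p)$ has local factor
$-(p+1)$, so
$$
\frac{|f(k)|}{k^{2n}}=\frac{|f(k_0)|}{k_0^{2n}}
\prod_{p|k_1}\Big(1+\frac1p\Big)\Big(1-\frac1{p^{2n-1}}\Big)
\gg\ln y\gg\ln\ln k .
$$
On at least one side of $k$, the function $|E_\mm|$ is at least half the jump.

(3) By \eqref{eq:eichler}, the second condition means that
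$P(s)=O(s\,\varpi(s))$. This is equivalent to
$\mathscr R(s)=O(s^{2n}\varpi(s))$, by the formula above for $\mathscr R$ and its
inverse $P(x)=x^{1-2n}\mathscr R(x)+(2n-1)\int_0^x\mathscr R(t)\,t^{-2n}dt$. When
$\mm=\OO$, Equation \eqref{eq:euler} shows that the Dirichlet series $1/B(z)$
also converges absolutely at $z=2n$. So the convolution in \eqref{eq:explicit}
can be inverted, and the bounds on $\mathscr R$ and $E_\OO$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:equim}]
Since $\mm I\subset J\subset I$, the pairs $(I,J)$ form finitely many classes
under right multiplication by $A^\times$. Hence Proposition \ref{prop:fourier}
holds uniformly in $I$. We apply it with $s/\n(I)$ in place of $s$ to each term
of \eqref{eq:sieve} with $\n(I)\leq s$; the other terms are empty. The weights
$W_0$ and $W_1$ give $\E_{\mm,F}(s)$ and its Ces\`aro mean respectively. The
series $\sum_I|\mu(I)|\n(I)^{-n-\theta_i/2}$ converges, because
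$n+\theta_i/2>2$.
\end{proof}

The case $\mm=\OO$ gives Theorem \ref{theo:count} and the upper bounds in
Theorem \ref{theo:equi}. The next result completes the proof of Theorem
\ref{theo:equi}.

\begin{prop}
If $\frac1s\int_0^s\E_F(t)\,dt=O(s^{n+\theta/2})$ for every
$F\in C_c^\infty(\Heis)$, then $\theta\geq\Theta$.
\end{prop}

\begin{proof}
Otherwise $\zeta$ has a zero $\rho$ with $\Re\rho>\theta$ and
$\frac12\leq\Re\rho<1$. Let $\hh\subset\OO$ be an ideal in the class of $\DD$
whose norm $h$ is squarefree and prime to $D$. Write $\hh=\DD\eta_1$. Then
$\eta=(\eta_1,0,\dots,0)$ belongs to $(\DD^{-1})^m$, and $\n(\eta)=h/D$.

Choose $F\in C_c^\infty(\Heis)$ whose $\N(\OO)$-periodisation is $\chi_\eta$. Its
integral is $0$. Let $\iota(I,K)=\card\{c\in A^\times:Kc=I\}$. By
\eqref{eq:sieve} and the substitution $K=Ic^{-1}$, we have for $\Re z$ large
$$
\mathscr D(z):=\int_0^\infty s^{-z}\,d\E_F(s)=\sum_{I\subset\OO}
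\frac{\mu(I)}{\n(I)^z}\sum_{K\supset\OO}\iota(I,K)\,T_{K,K}(1,\eta)\,\n(K)^z .
$$
After two integrations by parts, the hypothesis shows that $\mathscr D$ is
holomorphic on $\Re z>n+\theta/2$.

By Lemma \ref{lem:fibre}, we have
$T_{K,K}(1,\eta)=\n(K)^{1-2n}\sum_qq^{-2m}S_\beta(q)$, where
$\beta=q\n(K)^{1/2}\eta$ and $\n(\beta)=q^2\n(K)h/D$. Here $q$ is subject to
$1\in q\DD^{-1}K$ and to $q\n(K)\eta_1\in\DD^{-1}K$. The latter condition says
that $\beta\in L^\#$, and the mean in Lemma \ref{lem:fibre} vanishes when it
fails. We find the contributing pairs $(K,q)$ prime by prime, with Lemma
\ref{lem:raman}.

$\bullet$ Let $p\nmid D$. The first condition says that $qK_p=\OO_px^{-1}$ with
$x\in\OO_p$, and the second that $\eta_1\in\OO_p\overline x$. So
$\OO_p\overline x$ is $\OO_p$ or $\hh_p$. That is,
$qK_p=d^{-1}(d\OO_p+\hh_p)$ with $d\mid(h,p)$. For $q$ a power of $p$, the local
contribution is $d^{2n-1}q^{2n}\mathbf c_q(h/d)$.

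$\bullet$ Let $p\mid D$, and write $K_p=(\PP_p^{-k})_p$ with $k\geq0$. If
$v_p(q)=0$, the second condition forces $k=0$. If $v_p(q)=j\geq1$, the first
condition gives $k\geq2j-1$, and $\beta\in L_p$ gives $k\leq2j-1$. Then
$\n(\beta)$ is a $p$-adic unit, and the Ramanujan sum vanishes unless $j=k=1$.
In that case the local contribution is $-p^{2n-1}G(p)^m=(-p)^n$.

We now sum over the part of $q$ prime to $D$ with Ramanujan's identity
$\sum_{(q,D)=1}\mathbf c_q(h')q^{-z}=\sigma_{1-z}(h')/\zeta_D(z)$, valid for $h'$
prime to $D$. We obtain
\begin{equation}\label{eq:series}
\mathscr D(z)=\frac1{\zeta_D(2z-2n)}\sum_{d|h}d^{2n-1-z}\,
\sigma_{2n+1-2z}(h/d)\;\lambda_z(d\OO+\hh),
\end{equation}
where
$$
\lambda_z(K)=\sum_{I\subset\OO}\sum_{\delta|D}\frac{\mu(I)}{\n(I)^z}\;
\mu(\delta)^n\,\delta^{n-z}\;\iota(I,\PP_\delta^{-1}K).
$$
The function $\lambda_z(K)$ is holomorphic for $\Re z>2$. It depends only on the
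class of $K$, and not on $\hh$. Summing over the ideal classes and using
\eqref{eq:mobius}, we get
\begin{equation}\label{eq:nonzero}
\sum_{[K]}\frac{\lambda_z(K)}{\iota(K,K)}
=\frac{\prod_{p|D}(1+(-p)^np^{-z})}{\zeta(z)\zeta_D(z-1)}\neq0
\qquad(\Re z>n).
\end{equation}

Take $z=n+\rho/2$ and $\lambda=\lambda_z$. Since $\mathscr D$ has no pole at
$z$, the sum in \eqref{eq:series} vanishes. Dividing by
$\sigma_{1-\rho}(h)\neq0$, we find that for every admissible $\hh$,
$$
\sum_{d|h}\Big(\prod_{p|d}x_p\Big)\lambda(d\OO+\hh)=0,\qquad
x_p=\frac{p^{\,n-1-\rho/2}}{1+p^{1-\rho}} .
$$
We have $|x_p|\geq\frac12p^{\,n-2+\Re\rho/2}\to+\infty$, and $\lambda$ takes
finitely many values. By Lemma \ref{lem:prime}, we may take $h=p$ for any large
prime $p$. The relation $\lambda(\OO)+x_p\lambda(\DD)=0$ then forces
$\lambda(\DD)=\lambda(\OO)=0$.

Let $K$ be any ideal, and fix a large prime $p_1$. For every large prime
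$p_2\neq p_1$, Lemma \ref{lem:prime} provides ideals
$\hh\subset\mathfrak p\subset\OO$ of norms $p_1p_2$ and $p_2$, in the classes of
$\DD$ and $K$ respectively. Since $p_2\OO+\hh=\mathfrak p$, the relation becomes
$x_{p_1}\lambda(p_1\OO+\hh)+x_{p_2}\lambda(K)=0$. Letting $p_2\to+\infty$ gives
$\lambda(K)=0$. So $\lambda$ vanishes identically, which contradicts
\eqref{eq:nonzero}.
\end{proof}

\begin{rema}\label{rem:constant}
Let $n=2$ and let $\OO$ be the Hurwitz order, so that $D=2$. Then
$C=31104/\pi^8\approx3.28$, whereas \cite[Theo.~1.1]{PP} gives $54/\pi^8$. Since
the class number is $1$, the Dirichlet series of $\Psi$ is exactly
$24\,\zeta(z-3)\,\zeta_2(z-4)\,B(z)$. The values of $\Psi(1),\dots,\Psi(6)$ are
therefore
$$
24,\quad96,\quad2592,\quad3264,\quad21120,\quad28608 .
$$
At $s=6$ the two main terms are about $25490$ and $44$. Part of the difference
comes from the covolume of $\N(\OO)$. In the coordinates $(w,2\Im w_0)$ of
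\cite{PP}, it is $D^2$ by \eqref{eq:haar}, while \cite[Lem.~8.4]{PP} uses
$D^2/4$.
\end{rema}

\end{document}
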